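\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Sharp Wasserstein lower bounds for accept-reject-based Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Jones showed that an accept-reject-based Markov chain on $\R^d$, started where its rejection probability is $r$, cannot converge in a Wasserstein distance at a geometric rate smaller than $r^{1+1/d}$. For the distance of order $p$, the exponent $1+1/d$ is replaced here by $\min\{1, 1/p+1/d\}$, which is optimal for every $p$ and $d$. The new bound holds from almost every starting point when the target and proposal densities are bounded and the target has moments of all orders. Neither reversibility nor continuity is needed. Counterexamples show that the bound on the proposal cannot be dropped and that no fixed number of moments is enough. For Metropolis-Hastings chains with bounded proposal densities the result holds from every starting point without a moment condition, and the rates in the bounded Wasserstein and total variation distances are equal. Under the original assumptions alone, the best possible bound is found at every iteration, including its constant.
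\end{abstract}

\section{Introduction}
\label{sec:intro}

A Metropolis-Hastings sampler that rejects most of its proposals cannot converge quickly. The same is true of other accept-reject-based (ARB) Markov chains, such as Barker's algorithm \cite{Barker} and non-reversible Metropolis-Hastings \cite{Bierkens}. In total variation the reason is simple. If the acceptance probability at the starting point $\theta$ is $A(\theta)$, the chain has not moved after $t$ iterations with probability $[1-A(\theta)]^t$, and its distance from a continuous target is at least this large \cite{BJ, RT, Wang}.

Wasserstein distances are more forgiving, since the atom at $\theta$ can be offset by a shortage of mass close to $\theta$. Brown and Jones \cite[Theorem 3]{BJ} proved that if the target $\Pi$ has a bounded density on $\R^d$, the Wasserstein distance of any order $p$ satisfies
\begin{equation}
\label{eq:BJ}
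\W_c^p(P^t(\theta,\cdot),\Pi) \ge C_{d,\pi}\,[1-A(\theta)]^{t(1+1/d)}.
\end{equation}
Hence a geometric rate $\rho$ obeys $\rho \ge (1-\inf A)^{1+1/d}$ \cite[Theorem 4]{BJ}. This is exponentially weaker than the total variation bound, and it leaves open whether an ARB chain can converge faster than it leaves its starting point.

The main result, Theorem~\ref{thm:main}, answers this question for bounded proposal densities and targets with moments of all orders. From almost every $\theta$, the rate is at least
\[
[1-A(\theta)]^{\kappa}, \qquad \kappa = \min\left\{1, \frac1p+\frac1d\right\}.
\]
Thus there is no loss relative to the total variation bound, and there is a gain once $1/p+1/d<1$. An independence sampler attains the exponent $\kappa$ for every $p$ and $d$. The acceptance rule may be any measurable rule that preserves the target.

The two additional assumptions cannot be omitted. Without them the best exponent is $1/p+1/d$, and Theorem~\ref{thm:atom} gives a bound with this exponent which one chain attains for all $t$ and $p$. With a bounded proposal and only $k$ moments, the best exponent for the geometric rate when $p=1$ lies between $1+1/(5k)$ and $1+1/k$, for $k \ge \max\{d,3\}$. Detailed balance removes the need for moments and extends the bound to every starting point (Theorem~\ref{thm:rev}).

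The exponent $1$ was previously available in two settings. For the Metropolis-Hastings independence sampler, under regularity conditions, the exact rate in total variation \cite{Wang} is also the rate in bounded Wasserstein distances of order one \cite{BJindep}. Those proofs use an explicit formula for $P^t$. For reversible chains, Wasserstein convergence from every square-integrable initial density implies a spectral gap, and hence $\rho \ge 1-\inf A$ when $A$ is upper semicontinuous \cite{BJ, HSV}. That argument does not cover a single starting point or a non-reversible chain. More recent work obtains subgeometric lower bounds from the tails of the target \cite{BR}, and converts weak convergence rates into variance and chi-squared bounds \cite{Brown}. The present results concern a different obstruction, the geometric one caused by rejections.

Section~\ref{sec:arb} fixes notation. Section~\ref{sec:wass} states the lower bounds, shows that they are sharp, and compares them with spectral methods. Section~\ref{sec:app} treats Gaussian proposals, Section~\ref{sec:rs} treats random scan chains, and Section~\ref{sec:final} records what remains open. The proofs are in the appendices.

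\section{Accept-reject-based Markov chains}
\label{sec:arb}

Let $\Pi$ be a probability measure on $\R^d$ with density $\pi$ relative to Lebesgue measure $\lambda$, and put $\Theta=\{\pi>0\}$. A proposal density $q(\theta,\cdot)$ and an acceptance function $a:\R^d\times\R^d\to[0,1]$, both jointly Borel, determine
\[
A(\theta)=\int a(\theta,\theta')q(\theta,\theta')\,d\theta', \qquad r(\theta)=1-A(\theta),
\]
and the ARB kernel
\[
P(\theta,B)=\int_B a(\theta,\theta')q(\theta,\theta')\,d\theta' + r(\theta)\delta_\theta(B).
\]
Any kernel that stays at $\theta$ with probability $r(\theta)<1$ and otherwise moves according to a density has this form, with $a(\theta,\theta')=1-r(\theta)$. Throughout, $\Pi P=\Pi$. Equivalently,
\begin{equation}
\label{eq:inv}
\int \pi(\theta)a(\theta,\theta')q(\theta,\theta')\,d\theta=\pi(\theta')A(\theta') \quad\text{for $\lambda$-almost every }\theta'.
\end{equation}
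The chain satisfies \emph{detailed balance} if $\pi(\theta)a(\theta,\theta')q(\theta,\theta')$ is symmetric in $(\theta,\theta')$ at every pair of points. Metropolis-Hastings, Barker's algorithm and their lazy versions do so. Detailed balance is assumed only where it is stated.

Write $r_*$ for the $\Pi$-essential supremum of $r$. If $A$ is upper semicontinuous on $\Theta$ and every ball centered in $\Theta$ has positive $\Pi$-measure, then $r_*=1-\inf_\Theta A$.

\section{Wasserstein lower bounds}
\label{sec:wass}

For a Borel metric $c$ and $p\in[1,\infty)$, let
\[
\W_c^p(\mu,\nu)=\inf\left\{ \left(\E\, c(X,Y)^p\right)^{1/p} : X\sim\mu,\ Y\sim\nu \right\}.
\]
As in \cite{BJ}, the superscript is the order and not a power. The \emph{rate from $\theta$} is
\[
\rho_{c,p}(\theta)=\limsup_{t\to\infty}\left[\W_c^p(P^t(\theta,\cdot),\Pi)\right]^{1/t}.
\]
Define $\rho_{\TV}(\theta)$ in the same way from $\norm{\mu-\nu}_{\TV}=\sup_B|\mu(B)-\nu(B)|$, and define $\rho_w(\theta)$ from
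\[
w_t(\theta)=\W^1_{\norm{\cdot}_\infty\wedge1}(P^t(\theta,\cdot),\Pi).
\]
This last distance metrizes weak convergence, and $\rho_w\le\rho_{\TV}$.

\subsection{Lower bounds}

The first two assumptions are equivalent to those under which \eqref{eq:BJ} was proved.

\begin{assumption}
\label{a:pi}
There is an $s<\infty$ with $\pi\le s$.
\end{assumption}

\begin{assumption}
\label{a:cost}
There is a norm $\norm{\cdot}$ on $\R^d$ with $c(\theta,\theta')\ge\norm{\theta-\theta'}$ for all $\theta,\theta'$.
\end{assumption}

Let $v$ be the volume of the unit ball of this norm, and choose $C_0>0$ with $\norm{\cdot}\ge C_0\norm{\cdot}_\infty$. Then $\W_c^p\ge C_0\W^1_{\norm{\cdot}_\infty}$, so $\rho_{c,p}\ge\rho_w$.

\begin{theorem}
\label{thm:atom}
Under Assumptions~\ref{a:pi} and~\ref{a:cost}, for all $\theta\in\R^d$, $t\ge1$ and $p\ge1$,
\[
\W_c^p(P^t(\theta,\cdot),\Pi)\ge\left(\frac{d}{d+p}\right)^{1/p}(sv)^{-1/d}\,[1-A(\theta)]^{t\left(\frac1p+\frac1d\right)}.
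\]
For every $d$, $s$, norm and $u\in(0,1)$, there are an ARB chain and a point $\theta$ with $r(\theta)=u$ for which equality holds for all $t$ and $p$ when $c$ is the norm distance.
\end{theorem}

For the multiple of $\norm{\cdot}_1$ used in \cite{BJ}, the constant exceeds $C_{d,\pi}$ by a factor of at least $((d+1)!)^{1/d}>d/e$. The inequality comes from a volume comparison that is standard in quantization theory \cite{GL}. The extremal chain is a continuous version of the winning streak chain \cite{LP}. It keeps a shrinking ball around $\theta$ empty apart from the atom, and its proposal densities are unbounded.

\begin{assumption}
\label{a:q}
There is a $b<\infty$ with $q(\theta,\theta')\le b$ for all $\theta,\theta'$.
\end{assumption}

This holds for Gaussian and Student $t$ proposals with a fixed scale matrix and any mean function. In particular it holds for random walk Metropolis-Hastings (RWMH) with such proposals and for the Metropolis-adjusted Langevin algorithm. Recall that $\kappa=\min\{1,1/p+1/d\}$.

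\begin{theorem}
\label{thm:main}
Suppose Assumptions~\ref{a:pi}--\ref{a:q} hold and $\Pi$ has finite moments of all orders. Then for $\Pi$-almost every $\theta$ and all $p\ge1$,
\[
\rho_w(\theta)\ge1-A(\theta) \qquad\text{and}\qquad \rho_{c,p}(\theta)\ge[1-A(\theta)]^{\kappa}.
\]
\end{theorem}

Samplers are often started at a distinguished point, such as the mode of $\pi$, so it is useful to have no exceptional set. Detailed balance gives this and also identifies the weak rate.

\begin{theorem}
\label{thm:rev}
Suppose Assumption~\ref{a:q} and detailed balance hold. Then for every $\theta\in\Theta$,
\[
\rho_w(\theta)=\rho_{\TV}(\theta)\ge1-A(\theta).
\]
More precisely, with $\omega=\rho_w(\theta)$ and $t\ge1$,
\begin{equation}
\label{eq:tv}
\norm{P^t(\theta,\cdot)-\Pi}_{\TV}\le\omega^t+\frac t2\,\omega^{t-1}\sqrt{b/\pi(\theta)}.
\end{equation}
If Assumptions~\ref{a:pi} and~\ref{a:cost} also hold, then $\rho_{c,p}(\theta)\ge[1-A(\theta)]^\kappa$ for every $\theta\in\Theta$.
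\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:rev} concern rates. The method behind Theorem~\ref{thm:main} also gives an explicit bound at each iteration, again without reversibility.

\begin{theorem}
\label{thm:finite}
Suppose Assumptions~\ref{a:pi} and~\ref{a:q} hold. Let $t\ge1$, $0<u\le r_*$, $\delta\in(0,1]$ and $m=2^{-d-2}\delta$. Let $E$ be a Borel set of finite volume with $\Pi(E^c)\le mu^t/(3t)$. Then
\[
\W^1_{\norm{\cdot}_\infty}(P^t(\theta,\cdot),\Pi)\ge\frac{u^t}{6}\left[\frac sm\left(1+\frac{36\,t^3\,b\,\lambda(E)}{m\,r_*^2}\left(\frac{r_*}{u}\right)^{2t}\right)\right]^{-1/d}
\]
for all $\theta$ with $r(\theta)\ge u$, apart from a set of $\Pi$-measure less than $\delta$.
\end{theorem}

If $\Pi$ has an exponential moment, $E$ can be a cube of volume $O(t^d)$. The bound is then at least a constant times $t^{-1-3/d}u^t(u/r_*)^{2t/d}$, whose geometric rate tends to $r_*$ as $u\uparrow r_*$.

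\subsection{Geometric ergodicity}

Following \cite{BJ}, call $P$ $(c,p,\rho,M)$-geometrically ergodic if $\rho\in(0,1)$, the function $M$ is finite on $\Theta$, and $\W_c^p(P^t(\theta,\cdot),\Pi)\le M(\theta)\rho^t$ for all $\theta\in\Theta$ and $t\ge1$.

\begin{corollary}
\label{cor:rate}
Suppose Assumptions~\ref{a:pi}--\ref{a:q} hold and $P$ is $(c,p,\rho,M)$-geometrically ergodic.
\begin{enumerate}
\item[(i)] If $\Pi$ has finite moments of all orders, then $\rho\ge r_*^{\kappa}$.
\item[(ii)] If detailed balance holds, then $\rho\ge(1-\inf_\Theta A)^{\kappa}$.
\item[(iii)] If $\Pi$ has a finite moment of order $k>0$, then $\rho\ge r_*^{1+1/k}$.
\end{enumerate}
\end{corollary}

The exponent $\kappa$ cannot be lowered, even for Metropolis-Hastings.

\begin{proposition}
\label{prop:sharp}
Let $\Pi$ be uniform on $\Theta=(0,1)^d$ and let $u\in(0,1)$. Let $P$ be the Metropolis-Hastings independence sampler whose proposal is uniform on a cube of volume $1/(1-u)$ containing $\Theta$. Then $r=u$ on $\Theta$ and, for all $\theta\in\Theta$, $t\ge1$ and $p\ge1$,
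\[
\W^p_{\norm{\cdot}_\infty}(P^t(\theta,\cdot),\Pi)\le\left[1+t\log(1/u)\right]^{1/p}u^{\kappa t}.
\]
Hence $\rho_{c,p}(\theta)=u^\kappa$ whenever $c$ is a norm distance.
\end{proposition}

The next result gives chains that converge in $\W^1$, from every starting point, faster than they leave a starting point in the unit cube.

\begin{proposition}
\label{prop:counter}
Let $d\ge1$ and let $k\ge\max\{d,3\}$ be an integer. There is an ARB chain with $\pi\le1/2$, $q\le2$ and a finite $k$th target moment such that $A$ is continuous on $\Theta$, $r=r_*=1/10$ on $[0,1)^d\subset\Theta$, and $P$ is $(\norm{\cdot}_\infty,1,\rho,M)$-geometrically ergodic with
\[
\rho=r_*^{1+1/(5k)}<r_*.
\]
If $q$ is allowed to be unbounded, $\Theta$ can be taken to be bounded.
\end{proposition}

So Theorem~\ref{thm:main} fails without Assumption~\ref{a:q}, and it fails under any fixed number of moments. Moreover, for $k\ge\max\{d,3\}$ the term $1/k$ in Corollary~\ref{cor:rate}(iii) is correct up to a factor of $5$.

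\subsection{Comparison with spectral methods}

On $L^2(\Pi)$, write $P=R+K$, where $R$ is multiplication by $r$ and $K$ describes accepted moves. This splitting has been used to locate the essential spectrum of Metropolis-Hastings operators \cite{AP, HL}. For a non-reversible chain, however, the spectrum does not determine how fast $P^tf$ decays for Lipschitz $f$. The slowly decaying functions may oscillate too rapidly to be seen by a Wasserstein distance.

The proof of Theorem~\ref{thm:main} controls this oscillation by counting dimensions. Invariance and Assumption~\ref{a:q} make $K$ a Hilbert-Schmidt operator on sets of finite volume. The effect of accepted moves over $n$ iterations can therefore be suppressed by imposing a moderate number of linear conditions on the test function. These conditions can be met by a function with a moderate Lipschitz constant. A polynomial in $P$ then isolates one value of the rejection probability.

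The proof of Theorem~\ref{thm:rev} uses a bilinear variant of the spectral arguments in \cite{HSV, RR}, applied to the density of an accepted move from $\theta$. Wasserstein bounds can also be converted to total variation bounds by one-shot coupling \cite{MS, QH}. That method needs $\theta\mapsto P(\theta,\cdot)$ to be continuous in total variation, which fails wherever $r>0$.

\section{Applications using Gaussian proposals}
\label{sec:app}

In this section $\pi\propto e^{-f}$, where $f$ is $\xi^{-1}$-strongly convex on $\R^d$ with minimizer $\theta^*$, and $c$ satisfies Assumption~\ref{a:cost}. Such a density is bounded and continuous and has moments of all orders. Integrating $f(\theta)\ge f(\theta^*)+\norm{\theta-\theta^*}_2^2/(2\xi)$ gives $\pi(\theta^*)\ge(2\pi\xi)^{-d/2}$.

\subsection{RWMH started at the mode}

For RWMH with proposal $N(\theta,hI_d)$, it is known that $A(\theta^*)\le(1+h/\xi)^{-d/2}$ \cite[Corollary 4]{BJ}. Theorem~\ref{thm:rev} gives
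\[
\rho_w(\theta^*)=\rho_{\TV}(\theta^*)\ge1-(1+h/\xi)^{-d/2},\qquad
\rho_{c,p}(\theta^*)\ge\left[1-(1+h/\xi)^{-d/2}\right]^\kappa.
\]
No information about other starting points is used. These bounds apply, for example, to Bayesian logistic regression with a $N(0,\xi I_d)$ prior.

\subsection{Arbitrary acceptance rules}

Under Assumption~\ref{a:q}, equation \eqref{eq:inv} shows that $A\le b/\pi$ almost everywhere on $\Theta$. Take the proposal $N(\mu(\theta),hI_d)$ with any mean function $\mu$ and $h>\xi$, so that $b=(2\pi h)^{-d/2}$. Continuity of $\pi$ gives $r_*\ge1-(\xi/h)^{d/2}$. By Corollary~\ref{cor:rate}(i), if the chain is $(c,p,\rho,M)$-geometrically ergodic, then
\[
\rho\ge\left[1-(\xi/h)^{d/2}\right]^\kappa.
\]
This holds for every acceptance function that preserves $\Pi$. For a posterior with $\xi=O(1/n)$, the rate therefore tends to one whenever $nh\to\infty$. A non-reversible acceptance rule cannot repair a proposal that is too wide.

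\section{Componentwise random scan ARB Markov chains}
\label{sec:rs}

A random scan chain selects the $i$th block of coordinates with a fixed probability $\gamma_i$ and applies an ARB update for the corresponding full conditional. If that update accepts with probability $A_i(\theta)$, the chain stays at $\theta$ with probability
\[
r_{RS}(\theta)=1-\sum_i\gamma_iA_i(\theta).
\]
The analogue of \eqref{eq:BJ} is \cite[Theorem 7]{BJ}. Accepted moves no longer have a density on $\R^d$, but the exponent can still be improved.

\begin{theorem}
\label{thm:rs}
Under Assumptions~\ref{a:pi} and~\ref{a:cost}, the inequality of Theorem~\ref{thm:atom} holds for the random scan chain with $r_{RS}(\theta)$ in place of $1-A(\theta)$. If each update is reversible, then $\rho_w(\theta)\ge r_{RS}(\theta)$ and $\rho_{c,p}(\theta)\ge r_{RS}(\theta)^\kappa$ for $\Pi$-almost every $\theta$.
\end{theorem}

Taking a single block shows that, for reversible ARB chains, the almost everywhere conclusion needs neither a bounded proposal nor moments.

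\section{Final remarks}
\label{sec:final}

For the usual samplers and light-tailed targets, rejections restrict the Wasserstein rate at least as severely as the known bound restricts the total variation rate. Faster convergence from a set of positive measure requires non-reversibility, together with either an unbounded proposal density or a heavy-tailed target.

Two questions remain open. The rates in Theorems~\ref{thm:main} and~\ref{thm:rev} are limits superior, which is what geometric ergodicity constrains, and the same bounds are not claimed for limits inferior. Also, the best exponent under exactly $k$ moments is located only within the range given by Corollary~\ref{cor:rate} and Proposition~\ref{prop:counter}.

\appendix

\section{Proofs of the lower bounds in Section~\ref{sec:wass}}

Function spaces are real and taken with respect to $\Pi$. The inner product $\ip{\cdot,\cdot}$ and all operator norms are those of $L^2$. Lipschitz constants refer to $\norm{\cdot}_\infty$. If $|f|\le1$ and $f$ is $\Lambda$-Lipschitz, then integrating against a coupling gives
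\begin{equation}
\label{eq:test}
\left|P^tf(\theta)-\int f\,d\Pi\right|\le\min\left\{\Lambda\,\W^1_{\norm{\cdot}_\infty}(P^t(\theta,\cdot),\Pi),\ (\Lambda\vee2)\,w_t(\theta)\right\}.
\end{equation}
Both distances here are lower semicontinuous under weak convergence, so both are Borel functions of $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:atom}]
Put $\eta=r(\theta)^t$ and $x_0=(\eta/(sv))^{1/d}$. If $X\sim P^t(\theta,\cdot)$ and $Y\sim\Pi$, then for $x>0$,
\[
\Pr(c(X,Y)>x)\ge\Pr(X=\theta)-\Pr(\norm{Y-\theta}\le x)\ge\eta-svx^d.
\]
Therefore
\[
\E\,c(X,Y)^p\ge\int_0^{x_0}px^{p-1}(\eta-svx^d)\,dx=\frac{d}{d+p}\,\eta\,x_0^p,
\]
which is the stated inequality.

For equality, let $B_j$ be the ball about $0$ of volume $u^j/s$, for $j\ge0$. Let $\Pi$ be uniform on $B_0$ and put $S_j=B_j\setminus B_{j+1}$. Define
\[
P(0,\cdot)=u\,\delta_0+\Pi|_{S_0},\qquad P(\theta,\cdot)=u\,\Pi(\cdot\mid S_{j+1})+\Pi|_{S_0}\quad\text{for }\theta\in S_j,
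\]
and $P(\theta,\cdot)=\Pi$ off $B_0$. Here $\Pi|_S$ is the unnormalized restriction to $S$. Since $\Pi(S_{j+1})=u\Pi(S_j)$,
\[
\Pi|_{S_j}P=\Pi|_{S_{j+1}}+\Pi(S_j)\,\Pi|_{S_0}.
\]
Summing over $j$ proves invariance, and induction gives $P^t(0,\cdot)=u^t\delta_0+\Pi|_{B_0\setminus B_t}$. Couple $Y\sim\Pi$ with $X=Y1_{\{Y\notin B_t\}}$. Then $\E\norm{X-Y}^p=\int_{B_t}\norm{y}^p\,d\Pi(y)=\frac{d}{d+p}u^tx_0^p$, which matches the lower bound.
\end{proof}

The next lemma produces a test function on which the chain acts, for $n$ iterations, almost as if only rejections contributed. Recall that $R$ is multiplication by $r$, so $\norm{R}=r_*$.

\begin{lemma}
\label{lem:test}
Suppose Assumptions~\ref{a:pi} and~\ref{a:q} hold. Let $G,E$ be Borel sets with $\lambda(E)<\infty$. Let $0<m\le2^{-d-2}\Pi(G)$, $n\ge1$ and $\e>0$. There are an operator $S$ on $L^2$ with $\norm{S}\le\e$, a Borel set $G'\subseteq G$ with $\Pi(G')\ge m$, and a function $f:\R^d\to[-1,1]$ such that
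\begin{enumerate}
\item[(i)] $\int f\,d\Pi=0$ and $|f|=1$ on $G'$;
\item[(ii)] $f$ is $\Lambda$-Lipschitz, where $\Lambda=2\left[\frac sm\left(1+nb\lambda(E)\e^{-2}\right)\right]^{1/d}$;
\item[(iii)] $\norm{P^jf-(R+S)^jf}_{L^1}\le n\,\Pi(E^c)$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.} Let $K=P-R$, $K_Eg=K(1_Eg)$ and $P_E=R+K_E$. The kernel $P_E$ is sub-Markov and $P$ is a contraction on $L^1$. If $|g|\le1$, then $|(P-P_E)g|\le P1_{E^c}$, so $\norm{(P-P_E)g}_{L^1}\le\Pi(E^c)$. The identity $P^j-P_E^j=\sum_{i<j}P^{j-1-i}(P-P_E)P_E^i$ now gives
\begin{equation}
\label{eq:trunc}
\norm{P^jg-P_E^jg}_{L^1}\le j\,\Pi(E^c)\qquad\text{whenever }|g|\le1.
\end{equation}

\emph{Step 2: linear conditions.} By \eqref{eq:inv}, accepted moves from $\Pi$-almost every point land in $\Theta$. Hence $K_E$ is an integral operator with kernel $a(x,y)q(x,y)1_E(y)/\pi(y)$ relative to $\Pi$. Using $aq\le b$ and \eqref{eq:inv}, its squared Hilbert-Schmidt norm is
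\[
\int_{E\cap\Theta}\frac1{\pi(y)}\int\pi(x)\,[a(x,y)q(x,y)]^2\,dx\,dy\le b\int_{E\cap\Theta}A(y)\,dy\le b\lambda(E).
\]
At most $b\lambda(E)\e^{-2}$ singular values of $K_E$ exceed $\e$. So $K_E=F+S$, where $\norm{S}\le\e$ and $F$ has rank at most $b\lambda(E)\e^{-2}$. Consider the conditions
\begin{equation}
\label{eq:cond}
\int f\,d\Pi=0,\qquad F(R+S)^if=0\quad\text{for }0\le i<n.
\end{equation}
They amount to at most $N=1+nb\lambda(E)\e^{-2}$ homogeneous linear equations in $f$. Since $P_E=(R+S)+F$, they imply by induction that $P_E^jf=(R+S)^jf$ for $j\le n$. By \eqref{eq:trunc}, every solution with $|f|\le1$ satisfies (iii).

\emph{Step 3: a Lipschitz solution.} Let $\ell=(m/(sN))^{1/d}$, so that $\Lambda=2/\ell$. Sort the cubes $\ell(z+[0,1)^d)$, $z\in\Z^d$, into $2^d$ classes according to $z$ modulo $2$. One class covers a part of $G$ of $\Pi$-measure at least $4m$. Choose finitely many cubes $D_1,\dots,D_J$ from it that cover a part of measure at least $2m$. Put
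\[
f_i(x)=\left(1-\tfrac2\ell\operatorname{dist}_\infty(x,D_i)\right)_+.
\]
The chosen cubes are at mutual distance at least $\ell$, so the open sets $\{f_i>0\}$ are disjoint. For $y\in[-1,1]^J$, the function $f_y=\sum_iy_if_i$ is therefore bounded by one and $(2/\ell)$-Lipschitz.

The set of $y\in[-1,1]^J$ for which $f_y$ satisfies \eqref{eq:cond} is compact and convex and contains $0$. Let $y$ be an extreme point and put $f=f_y$. As in the standard rounding argument of discrepancy theory \cite{BF}, at most $N$ coordinates of $y$ lie in $(-1,1)$. Otherwise the equations would have a nonzero solution supported on those coordinates, and a small multiple of it could be both added to and subtracted from $y$. Each cube has $\Pi$-measure at most $s\ell^d=m/N$. Hence $G'=G\cap\bigcup_{|y_i|=1}D_i$ has measure at least $2m-m=m$, and $|f|=1$ on $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
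Theorem~\ref{thm:atom} gives $\rho_{c,p}\ge r^{1/p+1/d}$, and $\rho_{c,p}\ge\rho_w$. It is therefore enough to prove $\rho_w\ge r$ almost everywhere. Suppose this fails. By taking a countable union, there are rationals $0<\rho<\rho'$ and an integer $M$ such that
\begin{equation}
\label{eq:G0}
G_0=\left\{\theta:\ r(\theta)\ge\rho',\ w_j(\theta)\le M\rho^j\text{ for all }j\ge0\right\}
\end{equation}
has positive $\Pi$-measure. Let $u\in[\rho',1]$ belong to the support of the law of $r$ under $\Pi(\cdot\mid G_0)$.

For a positive integer $L$, put $J=\lfloor u^{-L}\rfloor$ and
\[
\psi(z)=Jz^L(1-z^L)^{J-1},\qquad \hat\psi(z)=Jz^L(1+z^L)^{J-1}.
\]
On $[0,1]$, $\psi$ is a binomial probability, so $0\le\psi\le1$ there. If $u=1$, then $\psi(u)=1$. If $u<1$, then $\psi(u)\to e^{-1}$ as $L\to\infty$. In both cases $\hat\psi(\rho)\le(\rho/u)^L\exp\{(\rho/u)^L\}\to0$. Fix $L$ so that
\[
\psi(u)>1/3\qquad\text{and}\qquad\hat\psi(\rho)\le1/50.
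\]
By the choice of $u$, the set $G=G_0\cap\{\psi(r)>1/3\}$ has positive measure. Put $m=2^{-d-2}\Pi(G)$ and $H=\hat\psi(1)\ge1$. All of these quantities stay fixed as $t\to\infty$.

Write $\psi(z)^t=\sum_{j=0}^nc_jz^j$, where $n=LJt$. The coefficients of $\hat\psi$ are the absolute values of those of $\psi$, so
\begin{equation}
\label{eq:coef}
\sum_j|c_j|\le H^t,\qquad\sum_j|c_j|\rho^j\le50^{-t}.
\end{equation}
Let $E$ be the smallest closed cube centered at $0$ with $\Pi(E^c)\le(4H)^{-t}$. For every $k$, Markov's inequality gives $\lambda(E)\le C_k(4H)^{td/k}$ with $C_k$ independent of $t$. Thus $\lambda(E)\le e^{o(t)}$. Apply Lemma~\ref{lem:test} with these $G,E,m,n$ and with $\e=4^{-t}$. The resulting function $f$ has $\Lambda\le16^{t}e^{o(t)}$. By \eqref{eq:test}, \eqref{eq:G0} and \eqref{eq:coef},
\begin{equation}
\label{eq:upper}
\sup_{\theta\in G}|\psi(P)^tf(\theta)|\le(\Lambda\vee2)\,M\,50^{-t}=o(3^{-t}),
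\end{equation}
because $16/50<1/3$.

On the other hand, Lemma~\ref{lem:test}(iii) and \eqref{eq:coef} give
\[
\norm{\psi(P)^tf-\psi(R+S)^tf}_{L^1}\le H^t\,n\,(4H)^{-t}=O(t4^{-t}).
\]
Since $\norm{R}\le1$ and $\norm{S}\le4^{-t}$, there is a $C$ depending only on $\psi$ with $\norm{\psi(R+S)-\psi(R)}\le C4^{-t}$. Also $\norm{\psi(R)}\le1$. Expanding the $t$th power,
\[
\norm{\psi(R+S)^t-\psi(R)^t}\le(1+C4^{-t})^t-1=O(t4^{-t}).
\]
Finally, $|\psi(R)^tf|=\psi(r)^t\ge3^{-t}$ on $G'$. As $\norm{f}_{L^2}\le1$, these estimates yield
\[
\int_{G'}|\psi(P)^tf|\,d\Pi\ge m3^{-t}-O(t4^{-t}),
\]
which contradicts \eqref{eq:upper} for large $t$.
\end{proof}

\begin{lemma}
\label{lem:spec}
Let $P$ be a Markov kernel on $\R^d$ that is reversible with respect to $\Pi$. Let $g\in L^2$ and $\rho>0$. If $\ip{f,P^tg}=O(\rho^t)$ for each bounded Lipschitz $f$, then $\norm{P^tg}_{L^2}\le\rho^t\norm{g}_{L^2}$ for all $t\ge0$.
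\end{lemma}

\begin{proof}
Assume $\rho<1$, as otherwise there is nothing to prove. Let $\mathcal E$ be the spectral resolution of the self-adjoint contraction $P$. For bounded Lipschitz $f$, consider the real signed measure $\mu_f=\ip{f,\mathcal E(\cdot)g}$ on $[-1,1]$. For $|z|>1$,
\[
\int\frac{d\mu_f(x)}{z-x}=\sum_{t\ge0}z^{-t-1}\ip{f,P^tg}.
\]
The series is analytic on $\{|z|>\rho\}$ and real at real points. By analytic continuation the identity holds on $\{|z|>\rho,\ \operatorname{Im}z>0\}$. The Stieltjes inversion formula then shows that $\mu_f$ vanishes off $[-\rho,\rho]$. Bounded Lipschitz functions are dense in $L^2$, so $\mathcal E(\{|x|>\rho\})g=0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Fix $\theta\in\Theta$. Write $u=r(\theta)$, $\omega=\rho_w(\theta)$ and $\nu_t=P^t(\theta,\cdot)-\Pi$. By detailed balance, $P(\theta,\cdot)=u\delta_\theta+g_0\Pi$, where
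\[
g_0(y)=\frac{a(y,\theta)q(y,\theta)}{\pi(\theta)}\le\frac b{\pi(\theta)},\qquad\int g_0\,d\Pi=1-u.
\]
The function $g=g_0-(1-u)$ has mean zero and $\norm{g}_{L^2}^2\le b/\pi(\theta)$. Moreover $\nu_1-u\nu_0=g\Pi$. Applying $P^t$ and using reversibility,
\begin{equation}
\label{eq:rec}
\nu_{t+1}-u\nu_t=(P^tg)\,\Pi.
\end{equation}
For any $\rho>\omega$, \eqref{eq:test} and \eqref{eq:rec} verify the hypothesis of Lemma~\ref{lem:spec}. Letting $\rho\downarrow\omega$ gives $\norm{P^tg}_{L^2}\le\omega^t\norm{g}_{L^2}$. Iterating \eqref{eq:rec},
\begin{equation}
\label{eq:sum}
\nu_t=u^t(\delta_\theta-\Pi)+\sum_{j=0}^{t-1}u^{t-1-j}(P^jg)\,\Pi.
\end{equation}

Suppose $\omega<u$. Then $\sum_ju^{-1-j}P^jg$ converges in $L^2$ to a function $g_1$, and $u^{-t}\nu_t$ converges in total variation to $\delta_\theta+(g_1-1)\Pi$. By \eqref{eq:test}, $u^{-t}\int f\,d\nu_t\to0$ for every bounded Lipschitz $f$, so this limit is the zero measure. That is impossible, since it has an atom at $\theta$. Hence $\omega\ge u$.

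Now \eqref{eq:sum} gives \eqref{eq:tv}, because $\norm{(P^jg)\Pi}_{\TV}=\frac12\norm{P^jg}_{L^1}$. Thus $\rho_{\TV}(\theta)\le\omega$, and the reverse inequality always holds. The last assertion follows from Theorem~\ref{thm:atom} and $\rho_{c,p}\ge\rho_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G$ be the set where $r\ge u$ and the bound fails, and suppose $\Pi(G)\ge\delta$. Put $x=\sqrt m\,(u/r_*)^t/6\le1$. Apply Lemma~\ref{lem:test} with $n=t$ and $\e=r_*x/t$. The right side of the asserted bound is then $u^t/(3\Lambda)$. Also
\[
\norm{(R+S)^t-R^t}\le(r_*+\e)^t-r_*^t\le r_*^t(e^x-1)\le2xr_*^t=\frac{\sqrt m\,u^t}{3}.
\]
Since $|R^tf|\ge u^t$ on $G'$ and $\Pi(G')\ge m$, the Cauchy-Schwarz inequality and Lemma~\ref{lem:test}(iii) give
\[
\int_{G'}|P^tf|\,d\Pi\ge\Pi(G')u^t-\sqrt{\Pi(G')}\,\frac{\sqrt m\,u^t}{3}-\frac{mu^t}{3}\ge\frac{\Pi(G')u^t}{3}.
\]
So $|P^tf(\theta)|\ge u^t/3$ at some $\theta\in G'$. By \eqref{eq:test} the bound holds at this point, contrary to the definition of $G$.
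\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Parts (i) and (ii) follow from Theorems~\ref{thm:main} and~\ref{thm:rev}, since $\rho\ge\rho_{c,p}(\theta)$ on $\Theta$. For (iii), assume $r_*>0$ and fix $0<u<r_*$. For some finite $M_0$, the set where $r\ge u$ and $\W^1_{\norm{\cdot}_\infty}(P^t(\theta,\cdot),\Pi)\le M_0\rho^t$ for all $t\ge1$ has measure $\delta>0$. For each $t$, the bound of Theorem~\ref{thm:finite} holds at some point of this set. By Markov's inequality, $E$ can be a cube of volume $O((tu^{-t})^{d/k})$. Taking $t$th roots gives $\rho\ge u^{1+1/k}(u/r_*)^{2/d}$. Now let $u\uparrow r_*$.
\end{proof}

\section{Proofs of the sharpness results in Section~\ref{sec:wass}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
From $\theta\in\Theta$, a proposal is accepted exactly when it lies in $\Theta$. So $P^t(\theta,\cdot)=\eta\delta_\theta+(1-\eta)\Pi$ with $\eta=u^t$. In polar coordinates about $\theta$, a variable $Y\sim\Pi$ can be written as $Y=\theta+U^{1/d}Z$. Here $\theta+Z$ lies on the boundary of $\Theta$, and $U$ is uniform on $(0,1)$ and independent of $Z$. Put $U'=(U-\eta)_+/(1-\eta)$. Then $X=\theta+(U')^{1/d}Z$ has law $P^t(\theta,\cdot)$.

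Since $\norm{Z}_\infty\le1$, $0\le U-U'\le U\wedge\eta$ and $(U')^{1/d}\ge U'U^{1/d-1}$,
\[
\norm{X-Y}_\infty\le(U\wedge\eta)\,U^{1/d-1}.
\]
For $\eta\le x\le1$, the definition of $\kappa$ gives $\eta^px^{p(1/p+1/d-1)}\le\eta^{p\kappa}$. Hence
\[
\E\norm{X-Y}_\infty^p\le\int_0^\eta x^{p/d}\,dx+\int_\eta^1\eta^px^{p/d-p}\,dx\le\eta^{p\kappa}\left[1+\log(1/\eta)\right].
\]
The matching lower bound on the rate is Theorem~\ref{thm:rev}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The chain sometimes leaves the unit cube, remembers roughly where it was, and returns later with a bias that offsets the atom. Put $u=1/10$, $L=k+1$ and $\Omega_0=[0,1)^d$, and let $\lambda_0$ be the uniform law on $\Omega_0$.

\emph{Step 1: return kernels.} Let $\D_m$ be the partition of $\Omega_0$ into dyadic cubes of side $2^{-m}$. Let $\E_m(x,\cdot)$ be the uniform law on the cube of $\D_m$ containing $x$. The kernels $\E_0$ and $\Delta_m=\E_m-\E_{m-1}$, $m\ge1$, are idempotent, and the product of any two different ones is zero. Define numbers $c_{m,n}$ and signed kernels $T_n$ by
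\begin{equation}
\label{eq:c}
\sum_nc_{m,n}z^n=-(1-uz)\sum_{i\ge1}(uz)^{Lmi},\qquad T_n=\sum_{m\ge1}c_{m,n}\Delta_m.
\end{equation}
Then $|c_{m,n}|\le u^n$, and $c_{m,n}=0$ for $n<Lm$. In particular $T_n=0$ for $n\le3$. The density of $\Delta_m$ is at most $2^{dm}$ in absolute value. Since $L>d$, that of $T_n$ is at most $2u^n2^{dn/L}\le2\cdot5^{-n}$.

For $1\le i\le j$, put
\[
\alpha_{j,i}=\tfrac34\,2^{-j-i},\qquad\eta_1=0,\qquad\eta_j=2^{2-j}\ \ (j\ge2),\qquad\beta_j=\alpha_{j,j}(1-\eta_j).
\]
The $\alpha_{j,i}$ sum to $1/2$. For $j\ge3$, $\beta_j\ge\frac38 4^{-j}\ge2\cdot5^{-j-1}$. So $\Gamma_j=\E_0+T_{j+1}/\beta_j$ is a Markov kernel on $\Omega_0$ with density at most $2$. Set $\Gamma_1=\Gamma_2=\E_0$. For every $j\ge1$,
\begin{equation}
\label{eq:Gamma}
\beta_j\Gamma_j=\beta_j\E_0+T_{j+1},\qquad\lambda_0\Gamma_j=\lambda_0.
\end{equation}
With $m_j=\lfloor(j+1)/L\rfloor$, the measure $\Gamma_j(x,\cdot)$ depends only on the cube $D\in\D_{m_j}$ containing $x$. Write it as $\Gamma_j(D,\cdot)$.

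\emph{Step 2: the chain.} Adjoin to $\Omega_0$ the states $(j,i,D)$, with $1\le i\le j$ and $D\in\D_{m_j}$. Call $(j,i)$ the label of such a state, and give points of $\Omega_0$ the label $0$. The transitions are as follows.
\begin{itemize}
\item From $x\in\Omega_0$, stay with probability $u$, draw from $\lambda_0$ with probability $1/2-u$, and move to label $(j,i)$ with probability $\alpha_{j,i}$. In the last case, $D$ is the cube containing $x$ if $i=j$, and is uniform on $\D_{m_j}$ if $i<j$.
\item From $(j,i,D)$ with $i\ge2$, move to $(j,i-1,D)$.
\item From $(j,1,D)$, draw from $\Gamma_j(D,\cdot)$ with probability $1-\eta_j$. Otherwise move to $(j-1,j-1,D')$, with $D'$ uniform on $\D_{m_{j-1}}$.
\end{itemize}
The labels form a Markov chain. Let $\Pi$ give mass $1/2$ to label $0$ and mass $\alpha_{j,i}$ to label $(j,i)$, and let it be uniform given the label. The identities
\[
\tfrac12\alpha_{j,i}+\alpha_{j,i+1}=\alpha_{j,i}\quad(i<j),\qquad\tfrac12\alpha_{j,j}+\eta_{j+1}\alpha_{j+1,1}=\alpha_{j,j}
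\]
show that the law of the label is invariant; balance at $0$ follows from conservation of mass. By \eqref{eq:Gamma}, each type of transition carries the uniform law to the uniform law. Hence $\Pi P=\Pi$. The first transition rule also gives $\lambda_0P=\Pi$.

\emph{Step 3: the law at time $t$.} Fix $x\in\Omega_0$ and put $\nu_t=(\delta_x-\lambda_0)P^t$, so that $\nu_t=P^t(x,\cdot)-\Pi$ for $t\ge1$. Let $\sigma_t$ be the restriction of $\nu_t$ to $\Omega_0$, with $\sigma_t=0$ for $t<0$. Because the labels are Markov, $\nu_t$ gives total mass zero to each label. Transitions that draw a fresh uniform point or cube therefore contribute nothing to $\nu_{t+1}$. Using \eqref{eq:Gamma}, for $t\ge1$,
\begin{equation}
\label{eq:renew}
\nu_t(j,i,D)=\alpha_{j,j}\,\sigma_{t-1-j+i}(D),\qquad\sigma_t=u\sigma_{t-1}+\sum_{n=2}^t\sigma_{t-n}T_n.
\end{equation}
Fix an integer $N$. Since $\sigma_0=\delta_x(I-\E_0)$, induction shows that for $t\le N$,
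\[
\sigma_t=u^t\delta_x(I-\E_N)+\sum_{m=1}^Ny_{m,t}\,\delta_x\Delta_m,
\]
where $y_{m,0}=1$ and $y_{m,t}=uy_{m,t-1}+\sum_{n=2}^tc_{m,n}y_{m,t-n}$. By \eqref{eq:c},
\[
\sum_{t\ge0}y_{m,t}z^t=\frac1{1-uz-\sum_nc_{m,n}z^n}=\frac{1-(uz)^{Lm}}{1-uz}.
\]
Thus $y_{m,t}=u^t1_{\{t<Lm\}}$, which means that
\begin{equation}
\label{eq:sigma}
\sigma_t=u^t\left[\delta_x-\E_{\lfloor t/L\rfloor}(x,\cdot)\right].
\end{equation}
If $j<t/2$, then $t-1-j+i\ge j+1$, and so $\sigma_{t-1-j+i}$ gives mass zero to each cube of $\D_{m_j}$. By \eqref{eq:renew},
\begin{equation}
\label{eq:vanish}
\nu_t(j,i,D)=0\qquad\text{for }j<t/2.
\end{equation}

\emph{Step 4: embedding in $\R^d$.} There are $n_j=j2^{dm_j}$ states with first index $j$. Let $B_j$ be a box with sides $j2^{m_j},2^{m_j},\dots,2^{m_j}$, so that its volume is $n_j$. Place $B_1,B_2,\dots$ consecutively along the first axis, beginning at distance one from $\Omega_0$. Cut $B_j$ across the first axis into equal slabs of width at most $400^{-j}$, and cut each slab in the same direction into $n_j$ equal slices. Represent the $l$th state by the union of the $l$th slices of all slabs. These sets have volume one, and any two in $B_j$ are translates of each other by at most $400^{-j}$.

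Entering a state now means drawing a uniform point from its set. Off $\Theta=\Omega_0\cup\bigcup_jB_j$, put $P(\theta,\cdot)=\Pi$. The result is an ARB chain with $\pi\le1/2$ and $q\le2$. It has $r=u$ on $\Omega_0$ and $r=0$ elsewhere, so $A$ is continuous on $\Theta$. The box $B_j$ has mass at most $2^{-j}$ and lies within distance $O(j^22^{j/L})$ of the origin. Since $k<L$, the $k$th moment of $\Pi$ is finite.

\emph{Step 5: the rate.} Let $x\in\Omega_0$ and $t\ge1$. The label under $P^t(x,\cdot)$ has its stationary law, so this measure has a finite first moment. Let $f$ be $1$-Lipschitz. On $B_j$, the measure $\nu_t$ is a combination of the uniform laws on the representing sets. Its coefficients sum to zero, and the positive ones sum to at most one. The means of $f$ under these laws differ by at most $400^{-j}$. By \eqref{eq:sigma} and \eqref{eq:vanish},
\[
\left|\int f\,d\nu_t\right|\le u^t2^{-\lfloor t/L\rfloor}+\sum_{j\ge t/2}400^{-j}\le4\rho_0^t,\qquad\text{where }\rho_0=u2^{-1/L}\ge\tfrac1{20}.
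\]
By the Kantorovich-Rubinstein theorem \cite[Theorem 1.14]{Villani}, $\W^1_{\norm{\cdot}_\infty}(P^t(x,\cdot),\Pi)$ is the supremum of the left side over such $f$. It is therefore at most $4\rho_0^t$.

From $B_j$, the chain reaches $\Omega_0$ within $j^2$ steps with probability one. By the strong Markov property, the distance from such a start is finite for every $t$ and at most $4\rho_0^{t-j^2}$ for $t>j^2$. So $P$ is geometrically ergodic with rate $\rho_0$. Finally, $\rho_0\le u^{1+1/(5k)}$, because $(\log_{10}2)/(k+1)\ge1/(5k)$.

For the last assertion, give $B_j$ the sides $j2^{-j},1,\dots,1$ instead. Then $\Theta$ is bounded, and $\pi=\frac34 2^{-i}\le1/2$ on the sets with label $(j,i)$. The bound on $q$ is lost, and the rest of the proof is unchanged.
\end{proof}

\section{Proof for Section~\ref{sec:rs}}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
Write $P$ for the random scan kernel and $r=r_{RS}$. The inequality in Theorem~\ref{thm:atom} used only $P^t(\theta,\{\theta\})\ge r(\theta)^t$, which still holds.

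If the updates are reversible, so is $P$. Suppose $\rho_w<r$ on a set of positive measure, and take $\rho<\rho'$ and $G_0$ as in \eqref{eq:G0}. Since $\Pi$ has no atoms, there is a $B\subseteq G_0$ whose measure $m$ satisfies $0<m<\rho'-\rho$. Put $g=1_B-m$. For bounded Lipschitz $f$, reversibility and \eqref{eq:test} give
\[
\ip{f,P^tg}=\int_B\left(P^tf-\int f\,d\Pi\right)d\Pi=O(\rho^t).
\]
By Lemma~\ref{lem:spec}, $\ip{g,Pg}\le\rho\norm{g}_{L^2}^2\le\rho m$. But
\[
\ip{g,Pg}=\int_BP(\theta,B)\,d\Pi(\theta)-m^2\ge m(\rho'-m)>\rho m.
\]
This contradiction proves that $\rho_w\ge r$ almost everywhere. Combining it with the first assertion gives the exponent $\kappa$.
\end{proof}

\end{document}
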